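\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dual}[1]{{#1}^\star}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\tr}{tr}
\newcommand{\suk}{\mathrm{h}}
\newcommand{\va}{{\boldsymbol a}}
\newcommand{\vb}{{\boldsymbol b}}
\newcommand{\vc}{{\boldsymbol c}}
\newcommand{\ve}{{\boldsymbol e}}
\newcommand{\vo}{{\boldsymbol o}}
\newcommand{\vp}{{\boldsymbol p}}
\newcommand{\vr}{{\boldsymbol r}}
\newcommand{\vt}{{\boldsymbol t}}
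\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\vx}{{\boldsymbol x}}
\newcommand{\vy}{{\boldsymbol y}}
\newcommand{\vz}{{\boldsymbol z}}
\newcommand{\vnull}{{\boldsymbol 0}}
\renewcommand{\labelenumi}{\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal volume for given successive minima of the polar]
{On the minimal volume of a convex body with given successive minima of the polar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henk and Xue determined the least area of a planar convex body in terms of the successive minima of the polar of its central symmetral. We solve this problem in dimension three, and in every dimension on an open set of values of the minima. In all these cases the minimizer is a simplex, unique up to translations and unimodular transformations.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Kn$ for the family of compact convex subsets of $\R^n$ with interior points, $\vol$ for the Lebesgue measure, and $\ve_1,\dots,\ve_n$ for the unit vectors. A body $K\in\Kn$ has the support function $\suk_K(\vy)=\max_{\vx\in K}\ip{\vx}{\vy}$, the polar $\dual K=\{\vy:\suk_K(\vy)\le1\}$ and the central symmetral $\cs(K)=\frac12(K-K)$. We are interested in the successive minima
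\[
 \lambda_i=\lambda_i(\dual{\cs(K)})=\min\{t>0:\dim(t\,\dual{\cs(K)}\cap\Z^n)\ge i\},\qquad 1\le i\le n .
\]
They form a point $\lambda(K)$ of the cone $\C_n=\{0<\lambda_1\le\dots\le\lambda_n\}$, and $2\lambda_1$ is the lattice width of $K$. We write $K\simeq L$ if $K$ and $L$ differ by a translation and a unimodular transformation. Such bodies have the same volume and the same minima.

Makai Jr.\ \cite{Mak78} conjectured that $\vol(K)\ge\frac{n+1}{n!}\lambda_1^n$. The case $n=2$ is due to Fejes T\'oth and Makai Jr.\ \cite{FeM74}, and the case $n=3$ to Aliev \cite{Al23}. Recently, Lian and Xue \cite[Theorem 1.1]{LX26} showed that for all $K\in\Kn$
\begin{equation}\label{eq:makai}
 \vol(K)\vol(\dual{(K-K)})\ge\frac{n+1}{n!},
 \quad\text{with equality exactly for simplices.}
\end{equation}
For $n=2$ this goes back to Eggleston \cite{Eg61}. Lian and Xue deduce \eqref{eq:makai} from the symmetric Mahler inequality in $\R^{n+1}$, which was proved by OpenAI \cite{OAI26}. Together with Minkowski's second theorem it gives \cite[Corollary 3.1]{LX26}
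\begin{equation}\label{eq:product}
 \vol(K)\ge\frac{n+1}{n!}\,\lambda_1\cdots\lambda_n,
\end{equation}
an inequality proposed by Henk and Xue \cite{HX19}.

The constant in \eqref{eq:product} is optimal, but this does not determine the least volume for given $\lambda_1,\dots,\lambda_n$. In the plane, the main theorem of \cite{HX19} provides the answer, namely
\begin{equation}\label{eq:planar}
 \vol(K)\ge\frac32\lambda_1\lambda_2+\frac12\lambda_1(\lambda_2-\lambda_1),
\end{equation}
with one extremal triangle for each pair $\lambda_1\le\lambda_2$. Henk and Xue expected that \eqref{eq:product} can be strengthened in higher dimensions as well. We know of no such refinement for $n\ge3$.

In order to describe the extremal bodies, for $\lambda\in\C_n$ let
\[
 G(\lambda)=\begin{pmatrix}
 2\lambda_1&-\lambda_1&&\\
 -\lambda_1&2\lambda_2&\ddots&\\
 &\ddots&\ddots&-\lambda_{n-1}\\
 &&-\lambda_{n-1}&2\lambda_n\end{pmatrix},
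 \qquad D_n(\lambda)=\det G(\lambda),
\]
and let $T(\lambda)$ be the simplex with the vertices $\vv_i=G(\lambda)(\ve_1+\dots+\ve_i)$, $0\le i\le n$. Its volume is $D_n(\lambda)/n!$, and its minima are $\lambda_1,\dots,\lambda_n$ (see Proposition \ref{prop:T}). For $n=2$ it is equivalent to the triangle of \cite{HX19}. Our main result settles the three-dimensional problem.

\begin{theo}\label{thm:three}
Let $K\in\mathcal K^3$ and $\lambda=\lambda(K)$. Then
\[
 \vol(K)\ge\frac23\lambda_1\lambda_2\lambda_3
 +\frac13\lambda_1\lambda_3(\lambda_2-\lambda_1)
 +\frac13\lambda_1\lambda_2(\lambda_3-\lambda_2)=\frac{D_3(\lambda)}{3!},
\]
with equality if and only if $K\simeq T(\lambda)$.
\end{theo}

The polynomial $D_3$ also occurs in Oppenheim's inequality \cite{Op46} for reduced ternary quadratic forms. Our second result extends \eqref{eq:planar} to all dimensions.

\begin{theo}\label{thm:all}
Let $n\ge2$, $K\in\Kn$ and $\lambda=\lambda(K)$. Then $\vol(K)\ge E_n/n!$, where
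\[
 E_1=2\lambda_1,\qquad
 E_k=(k+1)\,\lambda_{k-1}\prod_{i=1}^{k-1}\lambda_i+2(\lambda_k-\lambda_{k-1})E_{k-1}.
\]
In particular,
\begin{equation}\label{eq:all}
 \vol(K)\ge\frac{n+1}{n!}\prod_{i=1}^n\lambda_i
 +\frac{n-1}{n!}(\lambda_n-\lambda_{n-1})\prod_{i=1}^{n-1}\lambda_i .
\end{equation}
If $\lambda_1=\dots=\lambda_{n-1}\le\lambda_n$, then $T(\lambda)$ attains equality.
\end{theo}

These results suggest the following complete answer.

\begin{conj}\label{conj}
Let $K\in\Kn$ and $\lambda=\lambda(K)$. Then $\vol(K)\ge D_n(\lambda)/n!$, with equality if and only if $K\simeq T(\lambda)$.
\end{conj}

The ratio $D_n(\lambda)/(\lambda_1\cdots\lambda_n)$ equals $n+1$ when all minima agree, and it tends to $2^n$ when all quotients $\lambda_{i+1}/\lambda_i$ tend to infinity. For $n\ge4$ we do not prove the conjecture in full, but we prove it on an open part of $\C_n$. Let $\Gamma_n$ be the set of those $\lambda\in\C_n$ for which it holds, including the equality case, for all $K$ with $\lambda(K)=\lambda$. Thus $\Gamma_n=\C_n$ for $n\le3$.

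\begin{theo}\label{thm:open}
Let $n\ge2$.
\begin{enumerate}
\item $\Gamma_n$ is open in $\C_n$.
\item For every compact $C\subseteq\Gamma_{n-1}$ there is a $t_0$ with $C\times[t_0,\infty)\subseteq\Gamma_n$.
\item There is an $\varepsilon_n>0$ such that $\Gamma_n$ contains every $\lambda\in\C_n$ with $\lambda_{n-1}\le(1+\varepsilon_n)\lambda_1$.
\end{enumerate}
\end{theo}

By ii), the conjecture holds for arbitrary $\lambda_1,\lambda_2,\lambda_3$ as soon as each later minimum is sufficiently large in terms of its predecessors. The constants $t_0$ and $\varepsilon_n$ come from compactness arguments. All three theorems use \eqref{eq:makai}, and hence the preprints \cite{LX26,OAI26}.

Theorem \ref{thm:all} is proved in Section 2. Section 3 characterizes the simplices $T(\lambda)$ by a tiling property, which we need for all equality cases. Theorems \ref{thm:three} and \ref{thm:open} are proved in Sections 4 and 5. The standard facts on convex bodies and lattices that we use can be found in \cite{Gr07,GrL87,Sch14}.

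\section{Proof of Theorem \ref{thm:all}}

For $K\in\Kn$ we set
\[
 V(K)=n!\vol(K),\qquad w_K(\vy)=\suk_K(\vy)+\suk_K(-\vy),\qquad H_K=\dual{(K-K)}.
\]
The norm $w_K$ has the unit ball $H_K$ and the successive minima $2\lambda_i$. Let $F_k=\lin\{\ve_1,\dots,\ve_k\}$, identified with $\R^k$, and let $K_k$ be the orthogonal projection of $K$ onto $F_k$. Then $H_{K_k}=H_K\cap F_k$. We call $K$ \emph{reduced} if there are linearly independent $\vz_k\in\Z^n\cap F_k$ with $w_K(\vz_k)=2\lambda_k$, $1\le k\le n$. Every body is equivalent to a reduced one. For reduced $K$ we have $\lambda(K_k)=(\lambda_1,\dots,\lambda_k)$ and
\begin{equation}\label{eq:flag}
 w_K(\vz)\ge2\lambda_{k+1}\quad\text{for all }\vz\in\Z^n\setminus F_k .
\end{equation}
By polarity, the length of a longest chord of $K$ in the direction $\ve_n$ is
\[
 \ell(K)=\max\{s:s\,\ve_n\in K-K\}=\min\{w_K(\vy):y_n=1\}.
\]
The next lemma is classical.

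\begin{lemma}\label{lem:chord}
Let $K\in\Kn$. Then $V(K)\ge\ell(K)V(K_{n-1})$, and $V(K)\ge|\det(\va_1,\dots,\va_n)|$ for all $\va_1,\dots,\va_n\in K-K$.
\end{lemma}

\begin{proof}
The length of the chord over a point of $K_{n-1}$ is a concave function with maximum $\ell(K)$. So its integral is at least $\ell(K)\vol(K_{n-1})/n$. For the second claim we may assume $\va_i=\ve_i$ and iterate the first one.
\end{proof}

Let $f_K(t)\le1$ be the volume of the image of $tH_K$ in the torus $\R^n/\Z^n$, and let
\[
 \Phi_K(t)=V(K)f_K(t)\le V(K).
\]
Part i) of the following lemma is taken from Minkowski's proof of his second theorem \cite{Mi96}.

\begin{lemma}\label{lem:torus}
Let $n\ge2$ and let $K\in\Kn$ be reduced. Then
\begin{enumerate}
\item $f_K(\lambda_k)\ge\lambda_1\cdots\lambda_k\,\lambda_k^{n-k}\vol(H_K)$ for $1\le k\le n$,
\item $\Phi_K(\lambda_n)\ge\Phi_K(\lambda_{n-1})+2(\lambda_n-\lambda_{n-1})\,\Phi_{K_{n-1}}(\lambda_{n-1})$.
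\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H_K$. By \eqref{eq:flag}, for $t\le\lambda_{k+1}$ the number $f_K(t)$ is also the volume of the image of $tH$ in $(\R^k/\Z^k)\times\R^{n-k}$. In particular, $f_K(\lambda_1)=\lambda_1^n\vol(H)$. Let $s=\lambda_k$ and $t=\lambda_{k+1}$. For $\vy\in\R^{n-k}$, the fibre of $tH$ over $t\vy$ contains a translate of the fibre of $sH$ over $s\vy$. Hence $f_K(t)\ge(t/s)^{n-k}f_K(s)$, which gives i).

Now let $k=n-1$ and choose $\vp\in H$ with $p_n=1/\ell(K)$. The body $tH$ contains the three sets
\[
 \pm\big((sH\cap\{y_n>0\})+(t-s)\vp\big),\qquad (sH\cap F_{n-1})+(t-s)[-\vp,\vp],
\]
and the last coordinate has disjoint ranges on them. Therefore
\[
 f_K(t)\ge f_K(s)+\frac{2(t-s)}{\ell(K)}f_{K_{n-1}}(s).
\]
Multiplying by $V(K)$ and using Lemma \ref{lem:chord} we get ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $K$ be reduced. Lemma \ref{lem:torus} i) and \eqref{eq:makai} give
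$\Phi_K(\lambda_{n-1})\ge(n+1)\lambda_{n-1}\prod_{i<n}\lambda_i$. In dimension one we have $\Phi_K(\lambda_1)=2\lambda_1$. So Lemma \ref{lem:torus} ii) and induction yield $V(K)\ge\Phi_K(\lambda_n)\ge E_n$.

A second induction shows $E_k\ge(k+1)\lambda_1\cdots\lambda_k$. Inserting this bound for $E_{n-1}$ into the formula for $E_n$ gives \eqref{eq:all}. If $\lambda_1=\dots=\lambda_{n-1}=s$, then by \eqref{eq:rec} below $D_n=s^{n-1}(2n\lambda_n-(n-1)s)$. This is $n!$ times the right hand side of \eqref{eq:all}, and Proposition \ref{prop:T} gives the last claim.
\end{proof}

\section{The extremal simplices}

We fix $\lambda\in\C_n$ and put $\lambda_0=0$. The leading principal minors of $G(\lambda)$ satisfy
\begin{equation}\label{eq:rec}
 D_0=1,\qquad D_1=2\lambda_1,\qquad D_{k+1}=2\lambda_{k+1}D_k-\lambda_k^2D_{k-1}.
\end{equation}
Equivalently,
\begin{equation}\label{eq:mu}
 D_k=(2\lambda_k-\mu_{k-1})D_{k-1},\quad\text{where }\mu_0=0,\quad
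 \mu_k=\frac{\lambda_k^2}{2\lambda_k-\mu_{k-1}}\in(0,\lambda_k).
\end{equation}
In particular, $G(\lambda)$ is positive definite. Let $d=d(\lambda)$ be the metric on $\{0,\dots,n\}$ with $d_{ij}=\lambda_{\max\{i,j\}}$ for $i\ne j$. It satisfies
\begin{equation}\label{eq:strict}
 |d_{il}-d_{jl}|<d_{ij}\quad\text{for distinct }i,j,l.
\end{equation}
For a simplex $S\in\Kn$ with numbered vertices $\vv_0,\dots,\vv_n$ we abbreviate $\vy(i)=\ip{\vy}{\vv_i}$ and set
\[
 P(S,\lambda)=\{\vy\in\R^n:\vy(i)-\vy(j)\le d_{ij}\text{ for all }i,j\}\subseteq\lambda_nH_S .
\]
We call $S$ \emph{$\lambda$-admissible} if, for some numbering, the translates of $P(S,\lambda)$ by $\Z^n$ form a packing. This means that no non-zero lattice point is interior to $2P(S,\lambda)$.

\begin{rem}\label{rem:lift}
Suppose that $S$ and $S_{n-1}$ are simplices, that $S_{n-1}$ is $(\lambda_1,\dots,\lambda_{n-1})$-admissible, and that $w_S(\vz)\ge2\lambda_n$ for all $\vz\in\Z^n\setminus F_{n-1}$. Then $S$ is $\lambda$-admissible: take $\vv_0,\dots,\vv_{n-1}$ to be vertices lying over those of $S_{n-1}$.
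\end{rem}

\begin{lemma}\label{lem:volP}
$V(S)\vol(P(S,\lambda))=D_n(\lambda)$.
\end{lemma}

\begin{proof}
Let $\vv_0=\vnull$. The map $\vy\mapsto(\vy(1),\dots,\vy(n))$ multiplies volumes by $V(S)$. Let $P_k\subset\R^k$ be given by the inequalities with $i,j\le k$, and let $o_k$ be the difference between the largest and the smallest of $\vy(0),\dots,\vy(k)$. Over a point of $P_{k-1}$, the coordinate $\vy(k)$ runs through an interval of length $2\lambda_k-o_{k-1}$. The integral of $o_k$ over this interval is $o_{k-1}^2+2\int_{o_{k-1}}^{\lambda_k}u\,du=\lambda_k^2$. Hence $\vol(P_{k+1})=2\lambda_{k+1}\vol(P_k)-\lambda_k^2\vol(P_{k-1})$, which is \eqref{eq:rec}.
\end{proof}

For $\vy\in\R^n$ let $x_i(\vy)=y_i-y_{i+1}$, $0\le i\le n$, where $y_0=y_{n+1}=0$. This identifies $\Z^n$ with the lattice of integer vectors in $\R^{n+1}$ of sum zero. Let $\vr_{ij}\in\Z^n$ be the vector with $x_i=1$, $x_j=-1$ and all other $x_l=0$. Thus $\vr_{ij}=-\vr_{ji}=\ve_{j+1}+\dots+\ve_i$ for $i>j$. On the unit vectors one checks that
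\begin{equation}\label{eq:form}
 \ip{G(\lambda)\vy}{\vy'}=-\sum_{i,j}d_{ij}\,x_i(\vy)\,x_j(\vy').
\end{equation}

\begin{prop}\label{prop:T}
The simplex $T=T(\lambda)$ satisfies $V(T)=D_n(\lambda)$ and $\lambda(T)=\lambda$, and the translates of $P(T,\lambda)$ by $\Z^n$ tile $\R^n$. Moreover, $\ip{\cdot}{\vr_{ij}}$ attains its maximum $2d_{ij}$ on $T-T$ only at $\vv_i-\vv_j=G(\lambda)\vr_{ij}$.
\end{prop}

\begin{proof}
The volume is clear. By \eqref{eq:form}, after a translation of $T$ we have $\vy(i)=-\sum_jd_{ij}x_j(\vy)$. So $\vr_{ij}(l)=d_{jl}-d_{il}$, and the last claim follows from \eqref{eq:strict}. In particular, $w_T(\ve_k)=2\lambda_k$.

Let $\vz\in\Z^n$ lie in $F_k\setminus F_{k-1}$, and write $x_j=x_j(\vz)$ and $X_j=x_0+\dots+x_j$. We may assume $x_k\ge1$, so that $X_{k-1}\le-1$. Let $i$ be the smallest index such that $X_i,\dots,X_{k-1}$ are all negative. Then $x_i\le-1$, and summation by parts gives
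\[
 \vz(k)=\lambda_kx_k\ge\lambda_k,\qquad
 \vz(i)=\lambda_ix_i+\sum_{j=i}^{k-1}(\lambda_{j+1}-\lambda_j)X_j\le-\lambda_k .
\]
Hence $\vz(k)-\vz(i)\ge2\lambda_k=2d_{ik}$. This shows that $\lambda(T)=\lambda$ and that $T$ is $\lambda$-admissible. By Lemma \ref{lem:volP} the packing is a tiling.
\end{proof}

\begin{prop}\label{prop:rigid}
If $S$ is a $\lambda$-admissible simplex with $V(S)\le D_n(\lambda)$, then $S\simeq T(\lambda)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:volP} we have $V(S)=D_n(\lambda)$, and $P=P(S,\lambda)$ tiles by $\Z^n$. The facets of a polytope that tiles by translations are centrally symmetric \cite{McM80}. Fix $i\ne j$, let $Q$ be the facet on which $\vy(i)-\vy(j)=d_{ij}$, and let $\vc_{ij}/2$ be its centre. We use the coordinates $\xi_l(\vy)=\vy(l)-\vy(i)$, $l\ne i$. The range of $\xi_l$ on $Q$ is $[-d_{il},d_{jl}-d_{ij}]$, and so
\begin{equation}\label{eq:centre}
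 \xi_l(\vc_{ij})=d_{jl}-d_{il}-d_{ij}.
\end{equation}
We claim that $\vc_{ij}\in\Z^n$.

Let $\vo\in Q$ be the point with $\xi_l(\vo)=-d_{il}$ for all $l$. By \eqref{eq:strict}, near $\vo$ the polytope $P$ is the orthant $\{\xi_l\ge\xi_l(\vo)\text{ for all }l\}$. The facet $Q$ is covered by those other tiles which meet it in dimension $n-1$. Choose one of them containing $\vo$, and write it as $P+\vc_{ij}+\vt$. Then $\xi_j(\vt)=0$, and $Q+\vt$ is a facet of this tile. From $\vo-\vt\in P$ we get $\xi_l(\vt)\le0$ for all $l$.

Suppose that $\vt\ne\vnull$, and choose $k\ne i,j$ with $\xi_k(\vt)<0$ minimal. By this choice and \eqref{eq:strict}, all inequalities $\vy(l)-\vy(k)\le d_{lk}$, $l\ne k$, are strict at $\vo-\vt$. Take a point close to $\vo$ in the relative interiors of both $Q$ and $Q+\vt$, and lower its coordinate $\xi_k$ to $\xi_k(\vo)$. The new point is still relatively interior to $Q+\vt$, and it is relatively interior to the $(n-2)$-face $R=Q\cap\{\xi_k=\xi_k(\vo)\}$ of $P$. After a small generic displacement within $R$, every face of a tile through this point has $R$ in its affine hull.

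Now project along $R$, that is, by $\vy\mapsto(\vy(i),\vy(j),\vy(k))$ onto the Euclidean plane $\R^3/\R(1,1,1)$. By \eqref{eq:strict}, the six inequalities of $P$ with indices in $\{i,j,k\}$ define a hexagon there, all of whose angles are $120^\circ$. So each tile through our point occupies an angle of $120^\circ$ or $180^\circ$. The tile $P$ occupies $120^\circ$ and the chosen neighbour occupies $180^\circ$. The remaining $60^\circ$ cannot be filled. Thus $\vt=\vnull$, which proves the claim.

By \eqref{eq:centre} and \eqref{eq:form}, the matrix $(\ip{\vc_{k,k-1}}{\vv_l-\vv_{l-1}})_{k,l}$ equals $G(\lambda)$. So the integral matrix with the rows $\vc_{k,k-1}$ maps $S-\vv_0$ onto $T(\lambda)$. It is unimodular because the two simplices have equal volume.
\end{proof}

\begin{prop}\label{prop:ray}
If $\lambda_1=\dots=\lambda_{n-1}$, then $\lambda\in\Gamma_n$.
\end{prop}

\begin{proof}
The inequality is \eqref{eq:all}. Let $K$ be reduced and attain equality. The proof of Theorem \ref{thm:all} shows that $K$ attains equality in \eqref{eq:makai}, so it is a simplex. If $\lambda_n=\lambda_1$, then $P(K,\lambda)=\lambda_1H_K$, and so $K$ is admissible. If $\lambda_n>\lambda_1$, then $K_{n-1}$ attains equality in \eqref{eq:makai} as well. It is then an admissible simplex for the same reason, and Remark \ref{rem:lift} applies. In both cases Proposition \ref{prop:rigid} gives $K\simeq T(\lambda)$.
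\end{proof}

\section{Proof of Theorem \ref{thm:three}}

Lemma \ref{lem:torus} ii) accounts for the gap between $\lambda_2$ and $\lambda_3$. For the gap between $\lambda_1$ and $\lambda_2$ we need a version of \eqref{eq:makai} for the part of $H_K$ in a slab.

\begin{prop}\label{prop:slab}
Let $n\in\{2,3\}$, $K\in\Kn$ and $0<q<1$, and let $\va$ be a boundary point of $K-K$. Then
\[
 V(K)\,\vol\{\vy\in H_K:|\ip{\vy}{\va}|\le q\}\ge2nq-(n-1)q^2 .
\]
If equality holds, then $K$ is a simplex and $\va$ is the difference of two of its vertices.
\end{prop}

The statement is invariant under linear maps, so we assume $\va=\ve_n$ and $V(K)=1$. For $|u|\le1$ the section $Y_u=\{\vy\in\R^{n-1}:(\vy,u)\in H_K\}$ is non-empty, and we put
\[
 h(u)=\vol(Y_u),\qquad\psi(u)=h(u)-n+(n-1)u,\qquad\Psi(q)=\int_0^q\psi(u)\,du .
\]
We have to show $\Psi(q)\ge0$. By \eqref{eq:makai} we know that $\Psi(1)\ge0$.

For the next two lemmas let $n=3$. Lemma \ref{lem:chord} gives $V(K_2)\le1$. We use a theorem of Ahn et al.\ \cite[Theorem 4]{ABC14}: for every planar convex body there is a triangle of no larger area which is at least as wide in every direction. Enlarging this triangle if necessary, we obtain a triangle $U$ with
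\[
 V(U)=1,\qquad K_2-K_2\subseteq U-U .
\]
Let $\vt_1,\vt_2,\vt_3$ be its edge vectors, with sum $\vnull$ and $\det(\vt_1,\vt_2)=1$, and let $\vt_{i+3}=-\vt_i$. The hexagon $Z=\dual{(U-U)}$ has area $3$ and lies in $Y_0$. The functions $b_i(u)=\suk_{Y_u}(\vt_i)$ are concave on $[-1,1]$, and $b_i(0)\ge1$. Denoting the mixed area by $A(\cdot,\cdot)$, we set
\[
 W(u)=2A(Y_u,Z)=\sum_{i=1}^6b_i(u),\qquad\varphi(u)=W(u)-6+2u .
\]
Then $\varphi$ is concave, $\varphi(0)\ge0$ and $\varphi(1)\ge-4$. The two lemmas compare the integral of $\varphi$ with the quantity
\[
 \Theta(v)=\frac{(\sqrt{3-2v}-1)^2}{2-v}.
\]

\begin{lemma}\label{lem:loss}
For $0<v<1$ we have
\begin{equation}\label{eq:ode}
 3\Psi(v)\ge v\,\psi(v)+\int_0^v\varphi .
\end{equation}
If, in addition, $v<q<1$ and $\varphi(v)=\psi(q)=0$, then $3\Psi(q)\ge\int_0^v\varphi-\Theta(v)$.
\end{lemma}

\begin{proof}
For $0\le\theta\le1$ we have $Y_{\theta u}\supseteq(1-\theta)Z+\theta Y_u$, and hence
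\[
 h(\theta u)\ge3(1-\theta)^2+\theta(1-\theta)W(u)+\theta^2h(u).
\]
By the Brunn--Minkowski theorem $\sqrt h$ is concave, so $h$ is locally Lipschitz on $(-1,1)$. Differentiating at $\theta=1$ gives $2h(u)-uh'(u)\ge W(u)$ almost everywhere, and integration by parts gives \eqref{eq:ode}.

For the second claim let $\theta=v/q$ and
\[
 x=\min\{\sqrt{h(v)},\sqrt{3-2v}\},\qquad y=\sqrt{h(q)}=\sqrt{3-2q}.
\]
Since $\sqrt h$ is even and concave, $1\le y\le x$. We have
\begin{equation}\label{eq:xy}
 x^2\ge(1-\theta)(3-v)+\theta xy .
\end{equation}
Indeed, if $x^2=3-2v$, this follows from $xy\le(x^2+y^2)/2$. If $x^2=h(v)$, it follows from $h(v)\ge(1-\theta)A(Y_v,Z)+\theta A(Y_v,Y_q)$, from $\varphi(v)=0$ and from Minkowski's inequality $A(Y_v,Y_q)\ge xy$.

Put $e=x^2-(3-2v)\le\psi(v)$ and $\delta=(x-y)^2$. Then $xy=3-v-q+(e-\delta)/2$, and \eqref{eq:xy} becomes $e\ge-\theta\delta/(2-\theta)$. By the concavity of $\sqrt h$,
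\[
 3\int_v^q\psi\ge(q-v)\big(x^2+xy+y^2-3(3-v-q)\big)=(q-v)\,\frac{3e-\delta}2 .
\]
Adding \eqref{eq:ode} we find
\[
 3\Psi(q)-\int_0^v\varphi\ge\frac q2\big((3-\theta)e-(1-\theta)\delta\big)
 \ge-\frac{q\,\delta}{2-\theta}=-\frac{q^2}{2q-v}\,\delta .
\]
Finally, $q^2/(2q-v)$ increases for $q\in[v,1]$, and $\delta\le(\sqrt{3-2v}-1)^2$.
\end{proof}

\begin{lemma}\label{lem:gain}
Suppose that $\varphi$ is negative somewhere in $(0,1)$, and let $v$ be its largest zero in $[0,1)$. Then $v>0$ and $\int_0^v\varphi>\Theta(v)$.
\end{lemma}

\begin{proof}
Let $u\mapsto c_i-s_iu$ be a supporting line of the concave function $b_i$ at some point of $[0,1)$. Then $c_i\ge b_i(0)\ge1$ and $\ip{\vt_i}{\vy}+s_iu\le c_i$ on $H_K$, that is,
\begin{equation}\label{eq:chords}
 (\vt_i,s_i)/c_i\in K-K .
\end{equation}
So Lemma \ref{lem:chord} shows that every choice of supporting lines satisfies
\begin{equation}\label{eq:tri}
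 s_1+s_2+s_3\le c_1c_2c_3,\qquad s_4+s_5+s_6\le c_4c_5c_6 .
\end{equation}

Let $m\ge0$ be the maximum of $\varphi$ on $[0,1]$. At a point of $[0,v]$ where it is attained we choose supporting lines $(c_i,s_i)$ with
\[
 \sum_i(c_i-1)=m,\qquad\sum_is_i\ge2 .
\]
At a positive point such lines exist by the sum rule for superdifferentials, and at $0$ we take the right tangents. Let $(c_i',s_i')$ be the right tangents at a point $u_0\in[0,1)$, and put $\eta=\sum(c_i'-1)\ge0$ and $\rho=\sum s_i'-2$. Then $\varphi(u)\le\eta-\rho u$, with equality at $u_0$.

We apply \eqref{eq:tri} with exactly three, one or two primed lines in each triple, and in each case we add over all possible choices. Within a triple, the inequality of the means gives $c_jc_l\le(1+m/2)^2$ and $c_j'c_l'\le(1+\eta/2)^2$. Summed over the six pairs, these products are at most $6+2m+m^2/3$ and $6+2\eta+\eta^2/3$, respectively. Likewise, $c_1'c_2'c_3'+c_4'c_5'c_6'\le1+(1+\eta/3)^3$. We obtain
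\begin{align}
 \rho&\le\eta+\eta^2/3+\eta^3/27,\label{eq:A}\\
 \rho&\le2m+m^2/3+\eta\,(1+m/2)^2,\label{eq:B}\\
 2\rho&\le2\eta+\eta^2/3+m\,(1+\eta/2)^2.\label{eq:C}
\end{align}
If $m=0$, then \eqref{eq:B} gives $\varphi(u_0)\ge0$ for every $u_0$, contrary to the assumption. Thus $m>0$ and $v>0$.

From now on let $u_0=v$, and write $v=1/(1+\xi)$. Then $\eta>0$ and $\rho=\eta(1+\xi)$. From $\varphi(1)\ge-4$ we get $\eta\xi\le4$, and \eqref{eq:A} reads $\xi\le\eta/3+\eta^2/27$. Comparing $\eta$ with $3$ and with $3\xi$, respectively, we conclude
\begin{equation}\label{eq:xi}
 \xi\le\frac43,\qquad\frac\xi\eta\le\frac13+\frac\xi9 .
\end{equation}

Suppose that $\int_0^v\varphi\le\Theta(v)$. By concavity $mv/2\le\Theta(v)$. Using $\sqrt{(1+\xi)(1+3\xi)}\ge1+\frac53\xi$ we get
\[
 m\le\frac{2(1+\xi)}{1+2\xi}\Big(\sqrt{1+3\xi}-\sqrt{1+\xi}\Big)^2
 \le\frac{2(1+\xi)\,\xi^2}{(1+2\xi)(1+\frac{11}6\xi)} .
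\]
Therefore $\nu=\xi^2/m$ satisfies
\begin{equation}\label{eq:nu}
 \nu\ge\frac12+\frac{17}{12}\xi+\frac{5\xi^2}{12(1+\xi)}
 \ge\frac12+\frac{17}{12}\xi+\frac5{28}\xi^2 .
\end{equation}
Let $\zeta=\xi(2+\eta)/\eta$. By \eqref{eq:xi} and \eqref{eq:nu} we have $\zeta\le\frac23+\frac{11}9\xi<2\nu$. Inequality \eqref{eq:B} implies $\eta\xi\le m(1+m/4)(2+\eta)$, and so
\[
 \zeta\ge\frac\nu{1+m/4}\ge\nu-\frac{\xi^2}4=:\zeta_0\in(0,\nu).
\]
Now divide \eqref{eq:C} by $\eta^2$. Since $\zeta\mapsto\zeta-\zeta^2/(4\nu)$ increases on $[0,2\nu]$, we find
\[
 \xi+\frac13\ge\zeta-\frac{\zeta^2}{4\nu}\ge\zeta_0-\frac{\zeta_0^2}{4\nu}\ge\frac34\zeta_0 .
\]
Thus $\nu\le\frac49+\frac43\xi+\frac14\xi^2$. Together with \eqref{eq:nu} this gives $\frac1{18}+\frac\xi{12}\le\frac{\xi^2}{14}$, which is false for $0\le\xi\le\frac43$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slab}]
Let $n=2$. Then $\psi$ is concave on $[0,1]$, and $h(0)=2/V(K_1)\ge2$ by Lemma \ref{lem:chord}. So $\Psi(q)/q=\int_0^1\psi(\theta q)\,d\theta$ is concave and non-negative at both ends of $[0,1]$, hence non-negative. If it vanishes at an interior point, then $\psi\equiv0$. In this case $K$ is a triangle by \eqref{eq:makai}, and $h(1)=1$ shows that $\va$ is a vertex of $K-K$.

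Let $n=3$, and suppose that $\Psi\le0$ somewhere in $(0,1)$. Since $\Psi(0)=0\le\Psi(1)$, the minimum of $\Psi$ on $[0,1]$ is attained at some $q\in(0,1)$. There $\Psi(q)\le0$ and $\psi(q)=0$. If $\varphi(q)<0$, then Lemmas \ref{lem:gain} and \ref{lem:loss} give $\Psi(q)>0$, a contradiction. Hence $\varphi\ge0$ on $[0,q]$. Now \eqref{eq:ode} shows that $\Psi(q)=0$, which proves the inequality, and that $\varphi\equiv0$ on $[0,q]$.

It remains to identify $K$ in this situation. From $\varphi(0)=0$ we get $b_i(0)=1$ for all $i$, that is, $K_2-K_2=U-U$. As $V(K_2)\le V(U)$, it follows from \eqref{eq:makai} that $K_2$ is a triangle of area $1/2$. Its edge vectors are the $\vt_i$. Let $\ell_1,\ell_2,\ell_3$ be the lengths of the vertical chords of $K$ over its vertices. Then the chords of $K-K$ over $\vt_1,\vt_2,\vt_3$ have total length $2(\ell_1+\ell_2+\ell_3)$. By \eqref{eq:chords}, applied to the right tangents at $0$, this total length is at least $s_1+\dots+s_6=2$.

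The convex hull of the three chords of $K$ therefore has volume $(\ell_1+\ell_2+\ell_3)/6\ge1/6=\vol(K)$. So it equals $K$, and $\ell_1+\ell_2+\ell_3=1$. The chord length is then an affine function on $K_2$ with maximum $\ell(K)=1$. Hence one $\ell_j$ is $1$ and the others vanish, and $K$ is a tetrahedron with the edge $\va$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Proposition \ref{prop:ray} we may assume $\lambda_1<\lambda_2$. Let $K$ be reduced, and let $L$ be either $K$ or $K_2$. Since $w_L(\ve_1)=2\lambda_1$, there is a boundary point $\va$ of $L-L$ with $\ip{\va}{\ve_1}=2\lambda_1$. By \eqref{eq:flag}, the lattice translates of
\[
 M_L=\{\vy\in\lambda_2H_L:|\ip{\vy}{\va}|\le\lambda_1\}
\]
form a packing. Hence $f_L(\lambda_2)\ge\vol(M_L)$, and Proposition \ref{prop:slab} with $q=\lambda_1/\lambda_2$ gives
\[
 \Phi_K(\lambda_2)\ge6\lambda_1\lambda_2^2-2\lambda_1^2\lambda_2,\qquad
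 \Phi_{K_2}(\lambda_2)\ge4\lambda_1\lambda_2-\lambda_1^2 .
\]
With Lemma \ref{lem:torus} ii) we arrive at
\[
 V(K)\ge8\lambda_1\lambda_2\lambda_3-2\lambda_1\lambda_2^2-2\lambda_1^2\lambda_3=D_3(\lambda).
\]

If equality holds, then $K$ is a tetrahedron with $\va=\vv_1-\vv_0$, say. For $\lambda_2=\lambda_3$ we have $M_K=P(K,\lambda)$, so $K$ is admissible. For $\lambda_2<\lambda_3$ we also have equality for $K_2$. Then $K_2$ is an admissible triangle for the same reason, and $K$ is admissible by Remark \ref{rem:lift}. Propositions \ref{prop:rigid} and \ref{prop:T} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:open}}

We first show that every $T(\lambda)$ is a local minimizer. For a symmetric array $d=(d_{ij})_{0\le i,j\le n}$ with zero diagonal, let $G_d$ be the matrix of the bilinear form on the right hand side of \eqref{eq:form}. It is the unique symmetric matrix with $\ip{G_d\vr_{ij}}{\vr_{ij}}=2d_{ij}$. Let $\Delta(d)=\det G_d$, so that $\Delta(d(\lambda))=D_n(\lambda)$. A renumbering of $\{0,\dots,n\}$ acts unimodularly and does not change $\Delta(d)$.

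Recall that a metric $d$ is an \emph{ultrametric} if $d_{ij}\le\max\{d_{il},d_{lj}\}$ for all $i,j,l$. Its \emph{heights} are the edge lengths of a minimal spanning tree, in increasing order. For instance, $d(\lambda)$ is an ultrametric with heights $\lambda$.

\begin{lemma}\label{lem:ultra}
An ultrametric $d$ with heights $\lambda$ satisfies $\Delta(d)\ge D_n(\lambda)$, with equality only if $d=d(\lambda)$ up to renumbering.
\end{lemma}

\begin{proof}
The function $J_d(t)=\det(t-d_{ij})_{0\le i,j\le n}$ is affine with slope $\Delta(d)$, as one sees by taking differences of consecutive rows and columns. For a single point $*$ we have $J_*(t)=t$ and $\Delta(*)=1$.

For $n\ge1$ the points split into two non-empty parts $A,B$ such that all distances between $A$ and $B$ equal $\lambda_n$. We write $d=A\vee_{\lambda_n}B$. The heights of $A$ and $B$ together are $\lambda_1,\dots,\lambda_{n-1}$. The off-diagonal blocks of $(t-d_{ij})$ vanish at $t=\lambda_n$, so $J_d$ is the tangent of $J_AJ_B$ at this point:
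\begin{equation}\label{eq:tangent}
 J_d(t)=J_A(t)J_B(t)-\Delta(A)\Delta(B)(t-\lambda_n)^2 .
\end{equation}
By induction, $J_d$ has positive slope and, for $n\ge1$, its zero lies in $(0,\lambda_n)$.

For two ultrametrics with the same heights write $d\succeq d'$ if they agree up to renumbering, or if $J_d-J_{d'}$ has positive slope and is non-negative at the largest height. This relation is transitive. By the description of $J_d$ as a tangent, $A\succeq A'$ implies $A\vee_{\lambda_n}B\succeq A'\vee_{\lambda_n}B$. We show $d\succeq d(\lambda)$ by induction on $n$.

If $A$ or $B$ is a single point, we apply the induction hypothesis to the other part. Otherwise we may assume that $b=\lambda_{n-1}$ is a height of $A$ and, by the induction hypothesis, that $A=A_0\vee_b*$. Let $d'=(A_0\vee_bB)\vee_{\lambda_n}*$. By \eqref{eq:tangent}, $J_d-J_{d'}$ is the tangent at $\lambda_n$ of
\[
 J_A(t)J_B(t)-t\,J_{A_0\vee_bB}(t)=-\Delta(A_0)J_B(0)\,(t-b)^2 ,
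\]
and $J_B(0)<0$. So $d\succeq d'$ if $b<\lambda_n$, while $d=d'$ if $b=\lambda_n$. The first case applies to $d'$.
\end{proof}

\begin{prop}\label{prop:local}
For every $\lambda\in\C_n$, Conjecture \ref{conj} holds for all $K$ in a Hausdorff neighbourhood of $T(\lambda)$.
\end{prop}

\begin{proof}
Let $G=G(\lambda)$. As $G$ is tridiagonal, $(G^{-1})_{kl}=\alpha_k\gamma_l$ for $k\le l$, where $\alpha$ and $\gamma$ solve the recursion $\lambda_k(u_{k+1}-u_k)=\lambda_ku_k-\lambda_{k-1}u_{k-1}$, with $\alpha_0=0<\alpha_1$ and $\gamma_{n+1}=0<\gamma_n$. Since $\lambda_{k-1}\le\lambda_k$, the sequence $\alpha$ is strictly increasing and $\gamma$ is strictly decreasing. Hence
\[
 G^{-1}=\sum_{i<j}\kappa_{ij}\,\vr_{ij}\vr_{ij}^\top,\qquad
 \kappa_{ij}=(\alpha_{i+1}-\alpha_i)(\gamma_j-\gamma_{j+1})>0 .
\]
It follows that $\partial\log\Delta/\partial d_{ij}=2\kappa_{ij}$ at $d(\lambda)$. In particular, near $d(\lambda)$ the function $\Delta$ is strictly increasing in each $d_{ij}$.

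Let $K$ be close to $T(\lambda)$. For the rest of this proof put $d_{ij}=w_K(\vr_{ij})/2$, and choose $\va_{ij}=-\va_{ji}\in K-K$ with $\ip{\va_{ij}}{\vr_{ij}}=2d_{ij}$. Let
\[
 X=\Big(\sum_{i<j}\kappa_{ij}\,\va_{ij}\vr_{ij}^\top\Big)G,\qquad\omega_{ij}=\va_{ij}-X\vr_{ij}.
\]
Then
\begin{equation}\label{eq:omega}
 \sum_{i<j}\kappa_{ij}\,\omega_{ij}\vr_{ij}^\top=0 .
\end{equation}
By Proposition \ref{prop:T}, as $K\to T(\lambda)$ we have $d\to d(\lambda)$, $X\to G$ and $\omega\to0$.

For a spanning tree $\tau$ on $\{0,\dots,n\}$, the vectors $\vr_{ij}$, $ij\in\tau$, form a basis of $\Z^n$. Define $\Omega_\tau$ by $\Omega_\tau\vr_{ij}=\omega_{ij}$ for $ij\in\tau$, and let $L_\tau=\tr(G^{-1}\Omega_\tau)$. Lemma \ref{lem:chord} gives
\begin{equation}\label{eq:tree}
 V(K)\ge\det(X+\Omega_\tau)=\det(X)\big(1+L_\tau+o(\|\omega\|)\big).
\end{equation}
We claim that $\max_\tau L_\tau\ge c\|\omega\|$ for all $\omega$ satisfying \eqref{eq:omega}, where $c>0$ depends only on $\lambda$.

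Put $\kappa_\tau=\prod_{ij\in\tau}\kappa_{ij}$. The Cauchy--Binet formula and \eqref{eq:omega} yield
\[
 \sum_\tau\kappa_\tau\det(G+s\,\Omega_\tau)
 =\det\Big(\sum_{i<j}\kappa_{ij}(G\vr_{ij}+s\,\omega_{ij})\vr_{ij}^\top\Big)=1
\]
for all $s$, and so $\sum_\tau\kappa_\tau L_\tau=0$. Thus it suffices to show that $\omega=0$ if all $L_\tau$ vanish. Let $\tau_0$ be the star with centre $0$, and let $\hat\omega_{ij}=G^{-1}(\omega_{ij}-\Omega_{\tau_0}\vr_{ij})$, so that $\hat\omega_{i0}=\vnull$. Then
\[
 0=L_\tau-L_{\tau_0}=\sum_{ij\in\tau}\ \sum_{l\in C_{ij}}x_l(\hat\omega_{ij}),
\]
where $C_{ij}$ is the component of $i$ in $\tau\setminus ij$. Let $i,j,l$ be distinct and non-zero. Moving the leaf $i$ of $\tau_0$ to $j$ gives $x_i(\hat\omega_{ij})=0$, and by antisymmetry $x_j(\hat\omega_{ij})=0$. Moving in addition the leaf $l$ to $i$ gives $x_l(\hat\omega_{ij})=0$. Since the coordinates $x_0,\dots,x_n$ have sum zero, $\hat\omega=0$. Now \eqref{eq:omega} gives $\Omega_{\tau_0}=0$ and so $\omega=0$. This proves the claim.

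The symmetric part of $X$ is the positive definite matrix $G_{d'}$ with $d'_{ij}=d_{ij}-\ip{\omega_{ij}}{\vr_{ij}}/2$. As $\det(I+N)>1$ for every skew-symmetric $N\ne0$, we have $\det X\ge\Delta(d')$, with equality only if $X=G_{d'}$. The trace of \eqref{eq:omega} shows $\sum\kappa_{ij}(d'_{ij}-d_{ij})=0$, and therefore $\Delta(d')=\Delta(d)(1+o(\|\omega\|))$. By \eqref{eq:tree} and the claim we conclude that $V(K)\ge\Delta(d)$ near $T(\lambda)$, with equality only if $\va_{ij}=G_d\vr_{ij}$ for all $i,j$.

Take a minimal spanning tree for $d$, and let $\bar d_{ij}$ be the largest edge length on its path from $i$ to $j$. Then $\bar d\le d$ is an ultrametric close to $d(\lambda)$, and its heights $\bar\lambda$ are the edge lengths of the tree. The edges of the tree give linearly independent lattice vectors, so $\lambda(K)\le\bar\lambda$ coordinatewise. By the monotonicity of $\Delta$ and Lemma \ref{lem:ultra},
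\[
 V(K)\ge\Delta(d)\ge\Delta(\bar d)\ge D_n(\bar\lambda)\ge D_n(\lambda(K)).
\]

If equality holds throughout, then $d=d(\lambda(K))$ up to renumbering, and the $\va_{ij}$ are the edges of a simplex $S\simeq T(\lambda(K))$. So $H_K\subseteq H_S$ and $V(K)=V(S)$, and $K$ is a simplex by \eqref{eq:makai}. Being close to $T(\lambda)$, it has the $\va_{ij}$ as its edges. Hence it is a translate of $S$.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $K^{(j)}\in\Kn$ satisfy $\lambda(K^{(j)})\to\lambda\in\Gamma_n$ and $\limsup V(K^{(j)})\le D_n(\lambda)$. Then, after passing to a subsequence and to equivalent bodies, $K^{(j)}\to T(\lambda)$.
\end{lemma}

\begin{proof}
For every $K$ the lattice $\Z^n$ has a basis with $w_K(\vb_i)\le2n\lambda_n$ (see \cite{GrL87}). So we may assume that all $K^{(j)}$ lie in a fixed cube. Their volumes are bounded away from zero by \eqref{eq:product}. By Blaschke's selection theorem a subsequence converges to a body with minima $\lambda$ and $V\le D_n(\lambda)$. As $\lambda\in\Gamma_n$, this body is equivalent to $T(\lambda)$.
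\end{proof}

The last lemma treats the limit bodies that arise in the proof of part ii).

\begin{lemma}\label{lem:limit}
Let $\lambda\in\C_{n-1}$ and $t\ge\lambda_{n-1}$. Suppose that $L\in\Kn$ satisfies $L_{n-1}=T(\lambda)$, $\ell(L)\ge4\lambda_{n-1}$,
\[
 V(L)=\ell(L)D_{n-1}(\lambda)\le D_n(\lambda,t),
\]
and $w_L(\vz)\ge2t$ for all $\vz\in\Z^n\setminus F_{n-1}$. Then $L\simeq T(\lambda,t)$.
\end{lemma}

\begin{proof}
Write $T=T(\lambda)$, $d=d(\lambda)$, $\ell=\ell(L)$ and $\mu=\mu_{n-1}$. By \eqref{eq:mu} we have $\ell\le2t-\mu$. In view of Remark \ref{rem:lift} and Propositions \ref{prop:T} and \ref{prop:rigid}, it suffices to show that $L$ is a simplex.

Choose points of $L$ over the vertices of $T$. After a vertical shear and a translation we may assume that they lie in $F_{n-1}$, so $T\subset L$. Now $w_L(\vy,1)\ge2t$ for all $\vy$ in some translate of $\Z^{n-1}$. Let $\{\vp\}\times[\theta-\ell,\theta]$ be a longest vertical chord. After a reflection we have $\theta\ge\ell/2$. Since $V(L)=\ell\,V(T)$, necessarily $\theta\le\ell$, and $L$ is the convex hull of $T$ and this chord. With $g=\suk_{T-\vp}$ we get
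\[
 w_L(\vy,1)=\max\{\theta,g(\vy)\}+\max\{\ell-\theta,g(-\vy)\}.
\]

Let $\beta_0,\dots,\beta_{n-1}$ be the barycentric coordinates of $\vp$. Splitting off the last coordinate and using $2\lambda_kb(1-b)+\mu_{k-1}b^2\le\mu_k$ for all $b$, one finds by induction that $\sum_{j,k}\beta_j\beta_kd_{jk}\le\mu$. Let $P=P(T,\lambda)$, and define $\vc\in P$ by $\vc(i)-\vc(j)=\sum_k\beta_k(d_{jk}-d_{ik})$. As $P$ tiles, our translate of $\Z^{n-1}$ contains a point $\vy$ with $-\vy\in\vc+P$. For each $i$,
\[
 \ip{-\vy}{\vv_i-\vp}\le\sum_j\beta_j\big(\vc(i)-\vc(j)+d_{ij}\big)
 =\sum_{j,k}\beta_j\beta_kd_{jk}\le\mu .
\]
So $g(-\vy)\le\mu$. Moreover, $g(\vy)\le w_T(\vy)\le2\lambda_{n-1}\le\theta$. Hence $2t\le\max\{\ell,\theta+\mu\}$. Because $\theta\le\ell\le2t-\mu$ and $\mu>0$, this forces $\theta=\ell$, and $L$ is a simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Call $K$ a counterexample if $V(K)\le D_n(\lambda(K))$ and $K\not\simeq T(\lambda(K))$.

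For i), suppose that the minima of a sequence of counterexamples tend to $\lambda\in\Gamma_n$. By Lemma \ref{lem:compact} we may assume that the bodies tend to $T(\lambda)$. This contradicts Proposition \ref{prop:local}.

For ii), suppose that $K$ runs through a sequence of reduced counterexamples with $\lambda'=(\lambda_1,\dots,\lambda_{n-1})\in C$, $\lambda'\to\lambda^0\in C$ and $\lambda_n\to\infty$. Let $\sigma$ be the maximum of $\lambda_1+\dots+\lambda_{n-1}$ on $C$, let $t=3\sigma$, and assume $\lambda_n>t$. Put $\ell=\ell(K)$, and choose $\vb$ with $b_n=1$ and $w_K(\vb)=\ell$. Rounding coefficients with respect to $\vz_1,\dots,\vz_{n-1}$, we find $\vz\in\Z^n$ with last coordinate $1$ and $w_K(\vz-\vb)\le\sigma$. Thus $2\lambda_n-\sigma\le\ell\le2\lambda_n$, and
\begin{equation}\label{eq:squeeze}
 D_{n-1}(\lambda')\le V(K_{n-1})\le\frac{V(K)}\ell\le\frac{D_n(\lambda',\lambda_n)}\ell
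 \longrightarrow D_{n-1}(\lambda^0).
\end{equation}
By Lemma \ref{lem:compact} we may assume $K_{n-1}\to T(\lambda^0)$. After a unimodular shear we also have $\vb\in[0,1]^n$.

Next we compress $K$ vertically. Let $\tilde\ell=\ell-2(\lambda_n-t)\in[5\sigma,6\sigma]$, and let $\tilde K$ be the linear image of $K$ given by
\[
 \suk_{\tilde K}(\vy+k\vb)=\suk_K\big(\vy+k(\tilde\ell/\ell)\,\vb\big),\qquad\vy\in F_{n-1},\ k\in\R .
\]
Then $\tilde K_{n-1}=K_{n-1}$ and $\ell(\tilde K)=\tilde\ell$. A lattice vector $\vz=\vy+k\vb$ with $|k|=1$ has $w_{\tilde K}(\vz)\ge2\lambda_n-(\ell-\tilde\ell)=2t$. One with $|k|\ge2$ has $w_{\tilde K}(\vz)\ge2\tilde\ell\ge2t$. So $\lambda(\tilde K)=(\lambda',t')$ with $t'\ge t$. By \eqref{eq:squeeze} and \eqref{eq:rec},
\begin{equation}\label{eq:compress}
 V(\tilde K)=\tilde\ell\,\frac{V(K)}\ell=V(K)-2(\lambda_n-t)\frac{V(K)}\ell\le D_n(\lambda',t).
\end{equation}

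The bodies $\tilde K$ have bounded widths in the directions $\ve_1,\dots,\ve_{n-1},\vb$. Up to translations, a subsequence therefore converges. The limit satisfies the assumptions of Lemma \ref{lem:limit}, so it is equivalent to $T(\lambda^0,t)$. By Proposition \ref{prop:local}, eventually $V(\tilde K)\ge D_n(\lambda',t')\ge D_n(\lambda',t)$. Hence equality holds here and in \eqref{eq:compress}. It follows that $\tilde K$, and with it $K$, is a simplex, and that $V(K_{n-1})=D_{n-1}(\lambda')$. As $\lambda'\in\Gamma_{n-1}$, we have $K_{n-1}\simeq T(\lambda')$. Remark \ref{rem:lift} and Proposition \ref{prop:rigid} give $K\simeq T(\lambda(K))$, a contradiction.

For iii), we may scale so that $\lambda_1=1$. By i) and Proposition \ref{prop:ray} (trivially if $n=2$), $\Gamma_{n-1}$ contains a compact neighbourhood $C$ of $(1,\dots,1)$ in $\C_{n-1}$. Choose $t_0$ for $C$ as in ii). By i) and Proposition \ref{prop:ray} again, $\Gamma_n$ contains a neighbourhood of the segment $\{(1,\dots,1,t):1\le t\le t_0\}$. For small $\varepsilon_n$, this neighbourhood and $C\times[t_0,\infty)$ cover all $\lambda$ with $\lambda_1=1$ and $\lambda_{n-1}\le1+\varepsilon_n$.
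\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC14}
{\sc H.-K. Ahn, S. W. Bae, O. Cheong, J. Gudmundsson, T. Tokuyama, A. Vigneron},
{\it A generalization of the convex Kakeya problem},
Algorithmica, {\bf 70}, (2014), 152--170; numbering as in arXiv:1209.2171.

\bibitem{Al23}
{\sc A. Aliev},
{\it The exact bound for the reverse isodiametric problem in 3-space},
arXiv:2306.14576.

\bibitem{Eg61}
{\sc H. G. Eggleston},
{\it Note on a conjecture of L. A. Santal\'o},
Mathematika, {\bf 8}, (1961), 63--65.

\bibitem{FeM74}
{\sc L. Fejes T\'oth, E. Makai Jr.},
{\it On the thinnest non-separable lattice of convex plates},
Stud. Sci. Math. Hung., {\bf 9}, (1974), 191--193.

\bibitem{Gr07}
{\sc P. M. Gruber},
{\it Convex and Discrete Geometry}.
Springer, Berlin, 2007.

\bibitem{GrL87}
{\sc P. M. Gruber, C. G. Lekkerkerker},
{\it Geometry of Numbers}.
North-Holland, Amsterdam, 1987.

\bibitem{HX19}
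{\sc M. Henk, F. Xue},
{\it On successive minima-type inequalities for the polar of a convex body},
Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat., {\bf 113}, (2019), 2601--2616.

\bibitem{LX26}
{\sc Y. Lian, F. Xue},
{\it A note on consequences of Mahler's inequalities},
arXiv:2610.34396.

\bibitem{Mak78}
{\sc E. Makai Jr.},
{\it On the thinnest non-separable lattice of convex bodies},
Stud. Sci. Math. Hung., {\bf 13}, (1978), 19--27.

\bibitem{McM80}
{\sc P. McMullen},
{\it Convex bodies which tile space by translation},
Mathematika, {\bf 27}, (1980), 113--121.

\bibitem{Mi96}
{\sc H. Minkowski},
{\it Geometrie der Zahlen}.
Teubner, Leipzig, 1896.

\bibitem{OAI26}
{\sc OpenAI},
{\it The symmetric Mahler conjecture and its equality cases},
preprint, September 22, 2026, \url{https://github.com/openai/math}.

\bibitem{Op46}
{\sc A. Oppenheim},
{\it Remark on the minimum of quadratic forms},
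J. London Math. Soc., {\bf 21}, (1946), 251--252.

\bibitem{Sch14}
{\sc R. Schneider},
{\it Convex Bodies: The Brunn--Minkowski Theory}.
Second edition, Cambridge University Press, Cambridge, 2014.

\end{thebibliography}
\end{document}
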